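\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\IA}{{\mathbb A}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cosupp}{\operatorname{cosupp}}
\newcommand{\sat}{{\mathrm{sat}}}

\begin{document}
\title[Avoiding simple normal crossings]{Avoiding simple normal crossings without a desingularization algorithm}
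\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14E15; Secondary 14B05, 14G17}
\keywords{resolution of singularities, simple normal crossings, thrifty resolution, positive characteristic}

\begin{abstract}
Consider a variety over any field, with a finite collection of closed subschemes. We show that, after adjoining parameters and blowing up outside the simple normal crossings (snc) locus, it becomes an snc family over a blowing-up of projective space. This has the following consequences, over a purely transcendental extension of the ground field. The existence of resolutions of rational varieties, with no control over where they are isomorphisms, implies embedded resolution which is an isomorphism in codimension one on every snc stratum. Weak log resolution implies thrifty log resolution. Principalization of ideals on projective space, isomorphic off the cosupport, implies resolution preserving the whole snc locus. No smooth centres, invariant or functoriality are assumed.
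\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This article is about resolving singularities while leaving alone the points where they are already simple normal crossings. In characteristic zero this is done by steering a desingularization algorithm; see \cite{BDMV}. In positive characteristic there is no such algorithm to steer, and a resolution found by other means may modify smooth points in an unknown way. Our main result shows that a large part of the missing control can be recovered, in every characteristic, provided that we may adjoin variables to the ground field.

Throughout, $k$ is a field and a \emph{variety} is an integral quasi-projective $k$-scheme. Subvarieties are locally closed, and closures are scheme-theoretic.

\begin{definitions}\label{def:snc}
Let $\cD=\{D_1,\ldots,D_m\}$ be a collection of closed subschemes of a noetherian scheme $X$, of any codimensions. We call $(X,\cD)$ \emph{simple normal crossings} (\emph{snc}) at $a\in X$ if $\cO_{X,a}$ is regular and has a regular system of parameters $(\xi_j)$ such that every $D_i$ through $a$ is defined by an ideal $(\xi_j: j\in J_i)$. The collection of sets $J_i$, up to renumbering the parameters, is the \emph{type} of $(X,\cD)$ at $a$. It is determined by the dimensions of the intersections of the conormal spaces of the $D_i$.

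If $X$ is a scheme over $Y$, we call $(X,\cD)$ \emph{snc over $Y$} at $a$ if a Zariski neighbourhood of $a$ has an \'etale $Y$-morphism to some $\IA^d_Y$, such that every $D_i$ is there either empty or the inverse image of a coordinate subspace. For a variety over a perfect field $k$, snc is the same as snc over $k$.
\end{definitions}

\begin{definitions}\label{def:princ}
Let $\cI$ be a nonzero ideal sheaf on $\IP^r_k$. A \emph{weak principalization} of $\cI$ is a projective birational morphism $\rho:Y\to\IP^r_k$ with $Y$ regular and $\cI\cdot\cO_Y$ invertible. In other words, it is any projective resolution of the blowing-up of $\cI$. We call $\rho$ \emph{logarithmic} if the union of $\rho^{-1}(\cosupp\cI)$ and the exceptional locus of $\rho$ is an snc divisor, and \emph{strong} if $\rho$ is an isomorphism over the complement of $\cosupp\cI$.
\end{definitions}

\begin{theorem}\label{thm:main}
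Let $X$ be a variety over $k$, let $\cD=\{D_1,\ldots,D_m\}$ be closed subschemes, and let $U\subset X$ be a nonempty open set on which $(X,\cD)$ is snc over $k$. Then there are a finitely generated purely transcendental extension $K$ of $k$, and a nonzero ideal sheaf $\cI$ on some $\IP^r_k$, with the following property. Every weak principalization $\rho$ of $\cI$ induces a projective birational morphism $\sigma:X'\to X_K$ such that:
\begin{enumerate}
\item If $D_i'$ is the closure of $\sigma^{-1}((D_i\cap U)_K)$ and $\cD'=\{D_i'\}$, then $(X',\cD')$ is snc at every point, of a type that occurs on $U$.
\item $\sigma$ is an isomorphism over $U_K\setminus\Theta$, where $\Theta\subset U_K$ is closed and meets $T_K$ in codimension at least $2$, for every subvariety $T\subset U$.
\item If $\rho$ is logarithmic, then $\sigma^{-1}((X\setminus U)_K\cup\Theta)$ is a divisor whose components, together with $\cD'$, are snc.
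\item If $\rho$ is strong, then $\Theta=\emptyset$.
\end{enumerate}
\end{theorem}

The subvarieties $T$ in (2) include the \emph{strata} of $U$, that is, the components of the intersections of the $D_i\cap U$. When the $D_i$ are divisors, (2) and (3) therefore turn a weak log resolution into one that is \emph{thrifty} in the sense of \cite{Kbook}: it is an isomorphism at the generic point of every stratum. Statements (3) and (4) together give the conclusion of Szab\'o's resolution lemma \cite{Sz}.

Say that a reduced scheme is snc at a point if it is regular there, or is locally an snc divisor in a regular scheme.

\begin{corollary}\label{cor:main}
Let $k$ be perfect, and suppose that every projective rational variety over $k$ admits a projective birational morphism from a regular variety. Let $X$ be a reduced closed subscheme of a smooth variety $Z$. Then, for some purely transcendental extension $K$ of $k$, there is a projective birational morphism $Z'\to Z_K$, with $Z'$ regular, such that
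\begin{enumerate}
\item the strict transform $X'$ of $X_K$ has only snc singularities;
\item $Z'\to Z_K$ is an isomorphism over every point of codimension at most $1$ in a stratum of the snc locus of $X_K$.
\end{enumerate}
If all ideals on projective spaces over $k$ have strong principalizations, the morphism can be taken to be an isomorphism outside the non-snc locus of $X_K$.
\end{corollary}

In characteristic zero, resolution that is an isomorphism over the snc locus is due to Szab\'o \cite{Sz}, Bierstone and Milman \cite[Sect.\,12]{BMinv}, \cite{BMmin}, and Koll\'ar \cite{Kolog}. Bierstone, Da Silva, Milman and Vera Pacheco \cite{BDMV} avoid snc points at every blowing-up, and \cite{BV1}, \cite{BV2} extend this to pairs and to higher codimension. Normal crossings can be preserved using weighted blowings-up \cite{AT}, \cite{BB}, \cite{W}. These proofs depend on the internal structure of characteristic zero desingularization.

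In positive characteristic, resolution is known in dimension three \cite{CP}. The report \cite{JS} sketches a proof that projective resolutions exist when the characteristic is large relative to the dimension, and mentions an anonymous formalized proof of resolution in all characteristics. We use neither announcement. Bare existence of projective resolutions is the hypothesis of Corollary \ref{cor:main}, but it is needed in all dimensions, since we do not bound $r$ in terms of $\dim X$.

Theorem \ref{thm:main} falls short of a full analogue of \cite{BDMV} in three ways. It does not produce $\rho$. It does not express $\sigma$ as a sequence of blowings-up with smooth centres. Finally, in positive characteristic we cannot remove the extension $K$, and $X'$ is regular but need not be smooth over $K$.

The main ingredient is the following structure theorem, which involves no form of resolution.

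\begin{theorem}\label{thm:family}
Let $X$, $\cD$ and $U$ be as in Theorem \ref{thm:main}, with $X$ projective. There are a projective birational morphism $X_1\to X$ which is an isomorphism over $U$, a nonempty open subset $A$ of an affine space, a morphism $\Phi:X_1\times A\to\IP=\IP^r_k$, and a nonzero ideal sheaf $\cI$ on $\IP$, such that:
\begin{enumerate}
\item $\Phi^{-1}(\IP\setminus\cosupp\cI)=U\times A$, and $(\mathrm{pr}_1,\Phi):U\times A\to U\times\IP$ is smooth.
\item Let $Y\to\IP$ be a dominant morphism from a variety, with $\cI\cdot\cO_Y$ invertible. Let $X_Y$ and $D_{i,Y}$ be the closures in $(X_1\times A)\times_\IP Y$ of the inverse images of $U$ and $D_i\cap U$. Then $(X_Y,\{D_{i,Y}\})$ is snc over $Y$ at every point.
\end{enumerate}
\end{theorem}

Thus all singularities other than snc can be moved to the base of a smooth morphism. The map $\Phi$ is a general perturbation of a projective embedding, vanishing to high order along $X\setminus U$. On $U$ it moves freely, which gives (1). Near $X\setminus U$, its fibres over valuation rings are small polydiscs. The main point is to choose their shape so that the $D_i$ remain snc after reduction modulo the maximal ideal.

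Several ideas in the proof are classical. Smoothness of a small polydisc underlies N\'eron's smoothening \cite[Ch.\,3]{BLR} and Elkik's approximation theorem \cite{El}. The use of a general map follows Kleiman's transversality theorem \cite{Kl}. We pass from valuation rings to a blowing-up by the flattening theorem of Raynaud and Gruson \cite{RG}.

Section \ref{sec:pert} constructs $\Phi$ and gives examples. The polydiscs are computed in Section \ref{sec:normal}, and Theorems \ref{thm:family} and \ref{thm:main} are deduced in Sections \ref{sec:flat} and \ref{sec:proof}.

\section{The perturbed embedding and examples}\label{sec:pert}
Let $X$, $\cD$ and $U$ be as in Theorem \ref{thm:family}, and put $n=\dim X$. If $U=X$, we can take $r=0$. Otherwise we blow up $X\setminus U$ and replace the $D_i$ by their inverse images. We may thus assume that $X\setminus U$ is the support of an effective Cartier divisor $B$.

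Let $\fd_i$ be the ideal of $D_i$. For a nonempty subset $S\subset\{1,\ldots,m\}$, put
$$
\fd_S:=\bigcap_{i\in S}\fd_i .
$$
Cover $X$ by finitely many affine open sets $\Spec R$, on each of which $B$ is defined by one element $t\in R$.

A \emph{chart} for $R$ consists of elements $g,\xi_1,\ldots,\xi_n\in R$ and ideals $Q_1,\ldots,Q_m$ of the polynomial ring $k[\xi]$. Each $Q_i$ is either $(1)$ or of the form $(\xi_j:j\in J_i)$. We require that $\Spec R_g\subset U$, that $\xi:\Spec R_g\to\IA^n$ be \'etale, and that, with $Q_S:=\bigcap_{i\in S}Q_i$,
\begin{equation}\label{eq:chart}
g\,\Omega_{R/k}\subset\sum_j R\,d\xi_j,\qquad g\,\fd_S\subset Q_SR,\qquad g\,Q_S\subset\fd_S\quad\text{for all }S.
\end{equation}
Each $Q_S$ is generated by squarefree monomials $\xi^\alpha=\prod_{j\in\alpha}\xi_j$.

\begin{lemma}\label{lem:chart}
There are an integer $c\geq1$ and finitely many charts for each $R$, such that $t^c$ lies in the ideal generated by the elements $g$ of the charts for $R$.
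\end{lemma}

\begin{proof}
Let $a\in U\cap\Spec R$, and take \'etale coordinates at $a$ as in Definitions \ref{def:snc}. The coordinates used to define the $D_i$ through $a$ vanish at $a$. We multiply these by a unit at $a$, so that they lie in $R$. We replace the others by elements of $R$ whose differentials complete a basis of $\Omega_{R/k}\otimes\kappa(a)$.

Choose $g\in tR$ with $g(a)\neq0$, such that $\xi$ is \'etale on $\Spec R_g$ and $\fd_iR_g=Q_iR_g$ for all $i$. By flatness of $\xi$, we have $\fd_SR_g=Q_SR_g$. So \eqref{eq:chart} holds after $g$ is replaced by a power. Finitely many of the sets $\Spec R_g$ cover $\Spec R_t$, and this gives $c$.
\end{proof}

Note that $c$ does not depend on a projective embedding of $X$. Put
\begin{equation}\label{eq:const}
M:=2c+1,\qquad N:=(m+1)M,\qquad \fa_S:=\fd_S+\cO_X\bigl(-(N+M|S|)B\bigr).
\end{equation}
Let $\pi:X_1\to X$ be the blowing-up of $\prod_S\fa_S$. It is an isomorphism over $U$. Write $\fa_S\cdot\cO_{X_1}=\cO_{X_1}(-C_S)$.

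Choose a very ample line bundle $L$ on $X$ such that $L(-NB)$ and all $\fa_S\otimes L$ are globally generated. Choose sections $s=(s_0,\ldots,s_b)$ of $L$ that embed $X$ in $\IP^b$, with $b\geq2n$. The vector bundle
$$
\cE:=\pi^*(L(-NB))^{\oplus(b+1)}\oplus\bigoplus_S\,(\pi^*L)(-C_S)^{\oplus(n+1)}
$$
on $X_1$ is globally generated. We write the points of its total space as $(x,\gamma,(\eta_S))$. Each line bundle summand of $\cE$ maps naturally to $\pi^*L$; we denote these maps by $\iota$. Let $W$ be the open subset of the total space on which $s(x)+\iota\gamma\neq0$ and $\eta_S\neq0$ for every $S$. Define
\begin{equation}\label{eq:Psi}
\Psi:W\to\IP=\IP^r_k,\qquad \Psi(x,\gamma,(\eta_S)):=[\,s(x)+\iota\gamma:(\iota\eta_S)_S\,].
\end{equation}
Let $\Sigma\subset\IP$ be the closed set on which the first $b+1$ coordinates lie in the affine cone over $s(B)$. Its codimension is $b+1-n\geq n+1$.

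\begin{lemma}\label{lem:move}
\begin{enumerate}
\item The map $W|_U\to U\times\IP$ given by the projection and $\Psi$ is smooth.
\item $\Psi(W\setminus W|_U)\subset\Sigma$.
\item There are a nonempty open subset $A$ of an affine space and a smooth $X_1$-morphism $\mathrm{ev}:X_1\times A\to W$, such that $\Phi:=\Psi\circ\mathrm{ev}$ maps $U\times A$ into $\IP\setminus\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $U$ the maps $\iota$ are isomorphisms, so $W|_U$ is open in a $\mathbb G_m$-bundle over $U\times\IP$. This gives (1). Over $B$ we have $\iota\gamma=0$, which gives (2).

Let $A_0$ be the affine space $H^0(X_1,\cE)$. Evaluation is a surjection of vector bundles from $X_1\times A_0$ to $\cE$, so it is smooth. The complement of $W$, and the set $W|_U\cap\Psi^{-1}(\Sigma)$, have codimension at least $n+1$ in every fibre of $\cE$. Their inverse images in $X_1\times A_0$ therefore have dimension less than $\dim A_0$. Take for $A$ the complement of the closure of their projections to $A_0$.
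\end{proof}

The following examples show the purpose of the two blocks of coordinates in \eqref{eq:Psi}. In both, $V$ is a valuation ring containing $k$, with maximal ideal $\fm$.

\begin{example}\label{ex:cusp}
The first block determines a point of $X$ up to an error of size $t^N$. Take $X=(y^2=x^3)$, $t=x$, and the point $(\theta^2,\theta^3)$, where $0\neq\theta\in\fm$. Put $\tau=\theta^2$, $x=\theta^2+\tau^Nx'$ and $y=\theta^3+\tau^Ny'$. Then
$$
y^2-x^3=\tau^N(2\theta^3y'-3\theta^4x')+\tau^{2N}q(x',y').
$$
Divide by $\tau^N\theta^3$, or by $\tau^N\theta^4$ in characteristic $2$. If $N\geq3$, the result defines a smooth curve modulo $\fm$.
\end{example}

\begin{example}\label{ex:tangent}
The first block is not enough for snc. Take the hypersurface $(x(x+yz)=0)\subset\IA^3$ of \cite[Sect.\,5]{BDMV}, which is snc outside the origin, and the point $(0,0,\tau)$, where $0\neq\tau\in\fm$. Put $(x,y,z)=(\tau^Nx',\tau^Ny',\tau+\tau^Nz')$, with $N\geq2$. The two components become $x'=0$ and $x'+\tau uy'=0$, where $u\equiv1$ modulo $\fm$. They coincide modulo $\fm$.

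Now pass to the smaller polydisc on which both $x$ and $x+yz$ are divisible by $\tau^{N+1}$. There $x'=\tau x''$, and the components $x''=0$ and $x''+uy'=0$ are transverse modulo $\fm$. The coordinates $\eta_S$ impose conditions of this kind.
\end{example}

\section{Normal form over a valuation ring}\label{sec:normal}
Let $V\supset k$ be a valuation ring, with maximal ideal $\fm$ and field of fractions $F$. Let $\omega:\Spec V\to W$ be a $k$-morphism whose closed point lies over $B$, and whose generic point lies outside $\Psi^{-1}(\Sigma)$. Using $\Psi\circ\omega$, form $W\times_\IP\Spec V$, and take the closure of its generic fibre. Then $\omega$ defines a section of this closure. Let $O'$ be the local ring of the closure at the closed point of the section. It is torsion-free over $V$. For an ideal $\fd\subset\cO_X$, put
$$
\fd^{\sat}:=\bigl(\fd\cdot(O'\otimes_VF)\bigr)\cap O'.
$$
We call elements $\zeta_1,\ldots,\zeta_d$ of a local $V$-algebra \emph{\'etale coordinates} if the algebra is a localization of an \'etale $V[\zeta]$-algebra.

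\begin{theorem}\label{thm:normal}
The ring $O'$ has \'etale coordinates such that each $\fd_i^{\sat}$ is either $(1)$ or generated by some of the coordinates. Moreover, $\fd_S^{\sat}=\bigcap_{i\in S}\fd_i^{\sat}$.
\end{theorem}

The last assertion is immediate: by Lemma \ref{lem:move}, the generic fibre is smooth over $U_F$, hence flat over $X$. The rest will follow from three lemmas. We first fix notation.

Let $x^0$ be the $V$-point of $X$ under $\omega$, and let $a\in B$ be its closed point. We write $h^0\in V$ for the value of a function $h$ at $\omega$. Choose one of the open sets $\Spec R$ containing $a$, and put $\tau:=t^0$, so that $0\neq\tau\in\fm$. By Lemma \ref{lem:chart}, there is a chart $(g,\xi,(Q_i))$ for $R$ such that
$$
\delta:=g^0\ \text{ divides }\ \tau^c.
$$
Choose $c_S\in\fa_S\subset R$ defining $C_S$ near the image of $\omega$. Its value $\rho_S:=c_S^0$ generates the ideal
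\begin{equation}\label{eq:rho}
\rho_SV=(h^0:h\in\fd_S)+\tau^{N+M|S|}V.
\end{equation}

We may assume that $s_0(a)\neq0$. Put $x_j:=s_j/s_0$, and trivialize the summands of $\cE$ by $t^Ns_0$ and $c_Ss_0$. The function $u:=1+t^N\gamma_0$ is invertible near $\omega$. Replace the fibre coordinates $\gamma_j$, $j\geq1$, by $(\gamma_j-x_j\gamma_0)/u$, and $\eta_{Sl}$ by $\eta_{Sl}/u$. In affine coordinates, $\Psi$ is then
$$
\bigl((x_j+t^N\gamma_j)_{1\leq j\leq b},\ (c_S\eta_{Sl})_{S,l}\bigr).
$$
This does not involve $\gamma_0$, which therefore only contributes one more \'etale coordinate to $O'$. We omit $\gamma_0$ from now on. The fibre product is defined by
\begin{equation}\label{eq:fibre}
x_j+t^N\gamma_j=x_j^0+\tau^N\gamma_j^0,\qquad c_S\,\eta_{Sl}=\rho_S\,\eta_{Sl}^0.
\end{equation}
Over $F$, these equations determine $\gamma$ and $\eta$ in terms of the point of $U_F$. So the localization of $O'$ at the generic point of the section is
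$$
O_F:=\cO_{U_F,x^0},
$$
a regular local ring of dimension $n$.

Let $\Lambda_0$ be the quotient of $(x^0)^*\Omega_{X/k}$ by its torsion. It is a free $V$-module of rank $n$. For $h\in\cO_{X,a}$, let $\lambda_h\in\Lambda_0$ be the class of $dh$. The elements $e_j:=\lambda_{\xi_j}$ form a basis of $\Lambda_0\otimes F$, and \eqref{eq:chart} gives
\begin{equation}\label{eq:distort}
\delta\Lambda_0\subset\sum_jVe_j\subset\Lambda_0.
\end{equation}

\begin{lemma}\label{lem:ball}
Let $O_0\subset O_F$ be the $V$-algebra generated by the $y_j:=(x_j-x_j^0)/\tau^N$, localized at $(\fm,y)$.
\begin{enumerate}
\item After a $V$-linear change of the $y_j$, the elements $y_1,\ldots,y_n$ are \'etale coordinates of $O_0$, and $\Lambda_0$ can be identified with $\sum_{j\leq n}Vy_j$ so that
\begin{equation}\label{eq:taylor}
h\equiv h^0+\tau^N\lambda_h \pmod{\tau^{2N-c}O_0}\qquad\text{for all }h\in\cO_{X,a}.
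\end{equation}
\item There is a local homomorphism $O_0\to O'$ of algebras over $V$ and $\cO_{X,a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differentials at $x^0$ of the polynomials vanishing on $X\cap\IA^b$ span a finitely generated submodule of $V^b$, with quotient $(x^0)^*\Omega_{X/k}$. The $d\xi_j$ span a free submodule of this quotient. Its torsion is therefore killed by $\delta$, by \eqref{eq:chart}.

Regard $y_1,\ldots,y_b$ for the moment as variables. By the Smith normal form over $V$, after a linear change of these variables there are $V$-linear combinations $G_{n+1},\ldots,G_b$ of polynomials vanishing on $X$, and divisors $d_j$ of $\delta$, such that the substitution $x=x^0+\tau^Ny$ gives
$$
G_j=\tau^Nd_j\,\widetilde G_j,\qquad \widetilde G_j=y_j+\frac{\tau^N}{d_j}\,q_j(y),\qquad q_j\in(y)^2\subset V[y].
$$
The ring $\widetilde O:=V[y]_{(\fm,y)}/(\widetilde G_{n+1},\ldots,\widetilde G_b)$ has \'etale coordinates $y_1,\ldots,y_n$. It is a local ring of a smooth scheme over the normal ring $V$, so it is a domain. Its localization at $(y)$ is regular of dimension $n$ and maps onto $O_F$, so it equals $O_F$. Hence $\widetilde O=O_0$.

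Taylor's formula gives $h\equiv h^0+\tau^N\,dh(x^0)\cdot y$ modulo $\tau^{2N}$, for any lifting of $h$ to $\cO_{\IA^b,a}$. Since $y_j\in\tau^{N-c}O_0$ for $j>n$, this proves \eqref{eq:taylor}.

(2) In $O'$, the element $t-\tau$ lies in the ideal generated by the $x_j-x_j^0$. By \eqref{eq:fibre}, $t-\tau=\alpha\tau^N+\beta t^N$ for some $\alpha,\beta\in O'$. Thus
$$
t(1-\beta t^{N-1})=\tau(1+\alpha\tau^{N-1}),
$$
and $t$ is $\tau$ times a unit. By \eqref{eq:fibre} again, the quotients $y_j$ lie in $O'$. They vanish on the section. They satisfy the equations $\widetilde G_j=0$, because $O'$ is torsion-free.
\end{proof}

It follows from \eqref{eq:taylor} that $t/\tau$ and $g/\delta$ are units of $O_0$. Now put
\begin{equation}\label{eq:Lambda}
\Lambda:=\Lambda_0+\sum_S\sum_{h\in\fd_S}V\,\frac{\tau^N}{\rho_S}\,\lambda_h\ \subset\ \tau^{-mM}\Lambda_0.
\end{equation}
By the Leibniz rule and \eqref{eq:rho}, it is enough to let $h$ run over generators of $\fd_S$. So $\Lambda$ is finitely generated, hence free of rank $n$. We regard its elements as linear forms in $y_1,\ldots,y_n$ with coefficients in $F$.

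\begin{lemma}\label{lem:polydisc}
The ring $O'$ is the localization of $O_0[\Lambda]\subset O_F$ at the closed point of the section. Every basis of $\Lambda$ is a system of \'etale coordinates of $O'$.
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_n$ be a basis of $\Lambda$. The ring $O_0\otimes_{V[y_1,\ldots,y_n]}V[v]$ is a localization of an \'etale $V[v]$-algebra. In particular it is torsion-free over $V$, so it equals $O_0[\Lambda]$. Its localization $O$ at the closed point of the section thus has \'etale coordinates $v$. We must show that $O=O'$.

The element $\rho_S$ divides $\tau^{2N-c}$, since $N-c>mM$. By \eqref{eq:taylor}, $O_0[\Lambda]$ is therefore generated over $O_0$ by the quotients $h/\rho_S$, for $h\in\fa_S$.

For each $S$, one of the $\eta_{Sl}$ is a unit of $O'$, by the definition of $W$. So $c_S/\rho_S$ is a unit of $O'$, by \eqref{eq:fibre}, and all the quotients $h/\rho_S$ lie in $O'$. Hence $O_0\to O'$ extends to a local homomorphism $O\to O'$. It is injective, because its composite with $O'\to O_F$ is the inclusion.

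Finally, $O'$ is a localization of the $V$-algebra generated by $\cO_{X,a}$, by the coordinates $h/c_S$ ($h\in\fa_S$) of the blowing-up $X_1$, and by
$$
\gamma_j=\Bigl(\frac{\tau}{t}\Bigr)^N\Bigl(\gamma_j^0-\frac{x_j-x_j^0}{\tau^N}\Bigr),\qquad \eta_{Sl}=\frac{\rho_S}{c_S}\,\eta_{Sl}^0.
$$
All these elements lie in $O$, where $t/\tau$ and $c_S/\rho_S$ are units. So $O\to O'$ is surjective.
\end{proof}

Let $I$ be the set of $i$ such that $\fd_i^{\sat}\neq(1)$. If $Q_i=(1)$, then $g\in\fd_i$, so the unit $g/\delta$ lies in $\fd_i^{\sat}$. Hence $Q_i=(\xi_j:j\in J_i)$ for every $i\in I$. For $1\leq j\leq n$, and for any subset $P\subset I$, possibly empty, put
$$
I_j:=\{i\in I:j\in J_i\},\qquad H_P:=\sum_{j\,:\,I_j=P}Fe_j.
$$
Thus $\Lambda\otimes F=\bigoplus_PH_P$. The exponents in \eqref{eq:const} were chosen so that $\Lambda$ splits in the same way.

\begin{lemma}\label{lem:split}
$\Lambda=\bigoplus_{P\subset I}(\Lambda\cap H_P)$.
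\end{lemma}

\begin{proof}
By Nakayama's lemma, it is enough to show that every generator in \eqref{eq:Lambda} lies in $H_P+\tau\Lambda$ for some $P$.

Suppose that $S$ contains some $i\in I$. For $h\in\fd_S$, the quotient $h/\rho_S$ lies in $\fd_i^{\sat}$, so it is not a unit. Thus $h^0\in\fm\rho_S$, and \eqref{eq:rho} gives
\begin{equation}\label{eq:floor}
\rho_SV=\tau^{N+M|S|}V\qquad\text{if }S\cap I\neq\emptyset.
\end{equation}
Taking $S=\{i\}$ and $h=g\xi_j$, we get
\begin{equation}\label{eq:small}
\xi_j^0\in\tau^NV\qquad\text{if }I_j\neq\emptyset.
\end{equation}

Now let $S$ be arbitrary. For a squarefree monomial $\xi^\alpha\in Q_S$, put
$$
u_{S,\alpha}:=\frac{\tau^N}{\rho_S}\,\lambda_{\xi^\alpha}=\sum_{j\in\alpha}\frac{\tau^N}{\rho_S}\,(\xi^{\alpha\setminus\{j\}})^0\,e_j.
$$
Since $g\xi^\alpha\in\fd_S$, we have $(\xi^\alpha)^0\in\delta^{-1}\rho_SV$. The Leibniz rule for $g\xi^\alpha$ then shows that
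\begin{equation}\label{eq:u}
\delta\,u_{S,\alpha}=\frac{\tau^N}{\rho_S}\,\lambda_{g\xi^\alpha}-\frac{\tau^N}{\rho_S}\,(\xi^\alpha)^0\lambda_g\ \in\ \Lambda.
\end{equation}
Conversely, if $h\in\fd_S$, then $gh=\sum_\alpha a_\alpha\xi^\alpha$, with $a_\alpha\in R$ and $\xi^\alpha\in Q_S$. Differentiating, we get
\begin{equation}\label{eq:h}
\frac{\tau^N}{\rho_S}\,\lambda_h\ \in\ \sum_\alpha V\,\delta^{-1}u_{S,\alpha}+\tau^N\delta^{-2}\Lambda_0.
\end{equation}
The last summand lies in $\tau\Lambda$, since $N>2c$. Put $P:=S\cap I$. We claim that $\delta^{-1}u_{S,\alpha}\in H_P+\tau\Lambda$ for every $\alpha$. We distinguish two cases.
\smallskip

\noindent
(1) There are $j\in\alpha$ and $i\in I_j\setminus S$. Put $S':=S\cup\{i\}$. Then $\xi^\alpha\in Q_{S'}$, and $\rho_{S'}\in\tau^M\rho_SV$ by \eqref{eq:floor} and \eqref{eq:rho}. By \eqref{eq:u},
$$
\delta^{-1}u_{S,\alpha}=\delta^{-1}\,\frac{\rho_{S'}}{\rho_S}\,u_{S',\alpha}\ \in\ \tau^M\delta^{-2}\Lambda\ \subset\ \tau\Lambda.
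$$

\noindent
(2) $I_j\subset P$ for every $j\in\alpha$. The terms of $\delta^{-1}u_{S,\alpha}$ with $I_j=P$ lie in $H_P$. For any other term, choose $i\in P\setminus I_j$. Since $\xi^\alpha\in Q_i$, the set $\alpha$ contains an element $j'$ of $J_i$, and $j'\neq j$. By \eqref{eq:small} for $j'$, the coefficient of $e_j$ lies in
$$
\frac{\tau^{2N}}{\delta\rho_S}\,V\subset\tau^{N-c-mM}V\subset\tau V.
$$

This proves the claim, and \eqref{eq:h} takes care of the generators $\tau^N\lambda_h/\rho_S$.

It remains to treat $\Lambda_0$, which lies in $\sum_jV\delta^{-1}e_j$ by \eqref{eq:distort}. If $I_j=\emptyset$, then $e_j\in H_\emptyset$. If $i\in I_j$, then $e_j\in\tau^MV\,u_{\{i\},\{j\}}$ by \eqref{eq:floor}, so $\delta^{-1}e_j\in\tau^M\delta^{-2}\Lambda\subset\tau\Lambda$. Hence $\Lambda_0\subset H_\emptyset+\tau\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
By Lemma \ref{lem:split}, $\Lambda$ has a basis of the form
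$$
v_j=\sum_{l\,:\,I_l=I_j}b_{jl}\,e_l,\qquad j=1,\ldots,n.
$$
By \eqref{eq:distort} and \eqref{eq:Lambda}, $b_{jl}\in\tau^{-mM-c}V$. Put $\xi_j':=\tau^{-N}\sum_lb_{jl}\,\xi_l\in O'\otimes F$, and let $\beta_j\in F$ be its value at $x^0$. Since $N-2c-mM=1$, formula \eqref{eq:taylor} gives
$$
\xi_j'-\beta_j\in v_j+\tau O'.
$$

Let $i\in I$. The matrix $(b_{jl})$ is invertible and block diagonal, and $J_i$ is a union of blocks. Since $g$ is invertible in $O'\otimes F$, the $\xi_j'$ with $j\in J_i$ generate $\fd_i\cdot(O'\otimes F)$. If $\beta_j\notin\fm$ for such a $j$, then $\xi_j'/\beta_j$ is a unit of $O'$ lying in $\fd_i^{\sat}$, which is impossible. Thus $\beta_j\in\fm$ whenever $I_j\neq\emptyset$.

Put $\zeta_j:=\xi_j'$ if $I_j\neq\emptyset$, and $\zeta_j:=v_j$ otherwise. Then $\zeta_j\equiv v_j$ modulo $\fm O'$. By Lemma \ref{lem:polydisc} and the Jacobian criterion, the $\zeta_j$ are \'etale coordinates of $O'$. For $i\in I$, the quotient $O'/(\zeta_j:j\in J_i)$ is flat over $V$. Therefore $\fd_i^{\sat}=(\zeta_j:j\in J_i)$.
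\end{proof}

\section{Flattening}\label{sec:flat}
In this section we prove Theorem \ref{thm:family}. We use the following form of \cite[Part I, Thm.\,5.2.2]{RG}. Let $G\to\IP$ be a morphism of finite type which is flat over a dense open set $\IP^\circ$. Then there is a blowing-up $Z\to\IP$, with centre disjoint from $\IP^\circ$, such that the closure of $G\times_\IP\IP^\circ$ in $G\times_\IP Z$ is flat over $Z$.

Take $\IP^\circ:=\IP\setminus\Sigma$. Let $W_S\subset W$ be the subscheme defined by $\fd_S$. By Lemma \ref{lem:move}, $W$ and all the $W_S$ are flat over $\IP^\circ$. We apply the flattening theorem to their disjoint union. This gives a blowing-up $Z\to\IP$, and closures $W'$ and $W_S'\subset W'$ which are flat over $Z$. Write $W_i'$ for $W'_{\{i\}}$, and $\fd_S'$ for the ideal of $W_S'$ in $W'$. Note that $\fd_S'\subset\fd_i'$ for $i\in S$.

\begin{lemma}\label{lem:flat}
The pair $(W',\{W_i'\})$ is snc over $Z$ at every point.
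\end{lemma}

\begin{proof}
Over $U$ this follows by base change from Lemma \ref{lem:move}(1). Let $w\in W'$ lie over $B$. The scheme $W'$ is integral. Choose a valuation ring $V$ of its function field that dominates $\cO_{W',w}$. The resulting morphism $\omega:\Spec V\to W$ is as in Section \ref{sec:normal}.

The scheme $W'\times_Z\Spec V$ is closed in $W\times_\IP\Spec V$, is flat over $V$, and has the same generic fibre. So it is the closure of that generic fibre. The same holds for each $W_S'$. Consequently $O'$ is a local ring of $W'\times_Z\Spec V$ at a point over $w$, and
$$
\fd_S'\cdot O'=\fd_S^{\sat}.
$$
In particular, the set $I$ of Section \ref{sec:normal} consists of the $i$ with $w\in W_i'$.

By Theorem \ref{thm:normal}, the fibres of $W'$ and of the $W_i'$, $i\in I$, become smooth at a point over $w$ after a field extension. So they are smooth at $w$. By flatness, $W'$ and these $W_i'$ are smooth over $Z$ at $w$, and $W_i'$ has codimension $|J_i|$.

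It remains to find the coordinates. Put $\Gamma_\emptyset:=\Omega_{W'/Z}\otimes\kappa(w)$ and $\fd'_\emptyset:=\cO_{W'}$. For nonempty $S\subset I$, let $\Gamma_S\subset\Gamma_\emptyset$ be spanned by the differentials of the elements of $\fd'_{S,w}$. By Theorem \ref{thm:normal}, $\fd_S^{\sat}$ is the monomial ideal $\bigcap_{i\in S}(\zeta_j:j\in J_i)$. After extension to the residue field of $O'$, the space $\Gamma_S$ therefore has basis $\{d\zeta_j:I_j\supset S\}$. (The coordinate $\gamma_0$ is counted here among the $\zeta_j$ with $I_j=\emptyset$.)

For every $S\subset I$, choose elements of $\fd'_{S,w}$ whose differentials give a basis of
$$
\Gamma_S\Big/\sum_{S\subsetneq S'\subset I}\Gamma_{S'}.
$$
There are $\#\{j:I_j=S\}$ of them. By descending induction on $S$, the differentials of all the chosen elements span $\Gamma_\emptyset$, and by counting they form a basis. The chosen elements thus define an \'etale morphism from a neighbourhood of $w$ to an affine space over $Z$.

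For $i\in I$, the elements chosen for the sets $S\ni i$ lie in $\fd_i'$, and there are $|J_i|$ of them. They define a subscheme that contains $W_i'$ and is smooth over $Z$ of the same relative dimension. So they define $W_i'$ near $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Take $X_1$, $A$ and $\Phi$ as in Lemma \ref{lem:move}. Let $\cI$ be the product of the ideal of $\Sigma$ and the ideal blown up to get $Z$. Then $\cosupp\cI=\Sigma$, and (1) follows from Lemma \ref{lem:move}.

Let $Y\to\IP$ be as in (2). Both factors of $\cI$ become invertible on $Y$, so $Y\to\IP$ factors through $Z$. Pull back $(W',\{W_i'\})$ by $Y\to Z$, and then by the smooth morphism $\mathrm{ev}$. By Lemma \ref{lem:flat}, we get closed subschemes of $(X_1\times A)\times_\IP Y$ that form an snc pair over $Y$. They are flat over $Y$, so they are the closures of their restrictions over $\IP^\circ$. By (1), they are $X_Y$ and the $D_{i,Y}$.
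\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may replace $X$ by a projective closure and restrict to $X$ at the end. Take $A$, $\Phi$ and $\cI$ from Theorem \ref{thm:family}, and let $K$ be the function field of $A$.

Let $\rho:Y\to\IP$ be a weak principalization of $\cI$. Let $\Sigma_1\subset\IP$ be the smallest closed set outside which $\rho$ is an isomorphism. Since $\IP$ is normal, $\Sigma_1$ has codimension at least $2$, and $\rho^{-1}(\Sigma_1)$ is the exceptional locus of $\rho$.

Let $X'$ be the generic fibre of $X_Y\to A$. The induced morphism $\sigma:X'\to X_K$ is projective, and $D_i'$ is the generic fibre of $D_{i,Y}$. Write $\varphi:U_K\to\IP$ for the map induced by $\Phi$, and put $\Theta:=\varphi^{-1}(\Sigma_1)$. Then $\sigma^{-1}(U_K)=U_K\times_\IP Y$, so $\sigma$ is an isomorphism over $U_K\setminus\Theta$. The inverse image of this set is dense in $X'$, because $X'\to Y$ is flat. Hence $\sigma$ is birational.

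Let $T\subset U$ be a subvariety. By Theorem \ref{thm:family}(1), $T\times A\to T\times\IP$ is smooth, so $T_K\to\IP$ is flat. For $x\in\Theta\cap T_K$, it follows that
$$
\dim\cO_{T_K,x}\geq\dim\cO_{\IP,\varphi(x)}\geq2.
$$
This proves (2). If $\rho$ is strong, then $\Sigma_1\subset\cosupp\cI$, which does not meet $\varphi(U_K)$. This proves (4).

Let $x\in X'$. Its local ring is a local ring of $X_Y$, which is smooth over the regular scheme $Y$. Take the relative coordinates that define the $D_{i,Y}$ through $x$, together with any regular system of parameters of $Y$ at the image of $x$. They form part of a regular system of parameters of $\cO_{X',x}$. So $(X',\cD')$ is snc, and it remains snc when we add the components of the inverse image of an snc divisor on $Y$. The set in (3) is the inverse image of $\rho^{-1}(\cosupp\cI\cup\Sigma_1)$, so (3) follows.

Finally, the intersection of the $D_i'$ through $x$ is flat over $Y$. It therefore contains a generization $x'$ of $x$ that lies over the generic point of $Y$. The same $D_i'$ pass through $x$ and $x'$, and they are defined by the same coordinates. So the types at $x$ and $x'$ agree. Since $\sigma(x')\in U_K\setminus\Theta$, this type occurs on $U$. This proves (1).
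\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\cD$ be the set of irreducible components of $X$, and let $U\subset Z$ be the complement of the non-snc locus of $X$. At a closed point where $X$ is snc and singular, $X$ lies locally in a smooth subvariety of $Z$ whose dimension is the embedding dimension of $X$. There the components of $X$ are smooth hypersurfaces with independent tangent hyperplanes. So $(Z,\cD)$ is snc on $U$, and at each point where at least two components meet, its type has the form $J_i=J_0\cup\{j_i\}$, with distinct $j_i\notin J_0$.

Apply Theorem \ref{thm:main} to $(Z,\cD)$ and $U$. The blowing-up of $\cI$ is a projective rational variety, so $\cI$ has a weak principalization by hypothesis. By Theorem \ref{thm:main}(2), $\bigcup D_i'$ is the strict transform of $X_K$. By Theorem \ref{thm:main}(1), it is locally either regular, or an snc divisor in the regular subscheme defined by the parameters indexed by $J_0$. The other assertions are parts (2) and (4) of the theorem.
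\end{proof}

Theorem \ref{thm:family} allows $Y\to\IP$ to be an alteration, and this gives an unconditional statement. For related results on alterations that are \'etale at prescribed smooth points, see \cite{BS}.

\begin{corollary}\label{cor:alt}
Let $k$ be perfect, and let $X$, $\cD$, $U$ and $K$ be as in Theorem \ref{thm:main}. There is a projective surjective morphism $\sigma:X'\to X_K$ from a regular scheme, such that:
\begin{enumerate}
\item the closures of the $\sigma^{-1}((D_i\cap U)_K)$, together with the components of the divisor $\sigma^{-1}((X\setminus U)_K)$, are snc;
\item for every subvariety $T\subset U$, $\sigma$ is finite \'etale over a neighbourhood of the generic point of $T_K$.
\end{enumerate}
\end{corollary}

\begin{proof}
By de Jong's theorem \cite[Thm.\,4.1]{dJ}, the blowing-up of $\cI$ has a generically \'etale alteration $Y$ which is regular and projective, and on which the inverse image of $\cosupp\cI$ is an snc divisor. Define $X'$ as in the proof of Theorem \ref{thm:main}. Then (1) follows as before. The flat map $T_K\to\IP$ sends the generic point to the generic point, over a neighbourhood of which $Y\to\IP$ is finite \'etale. This gives (2).
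\end{proof}

\begin{remarks}\label{rem:final}
(1) In characteristic zero, the extension $K$ can be removed. Take a strong logarithmic principalization \cite{Hi}. By generic smoothness, we can shrink $A$ so that $X_Y$, and all intersections of the $D_{i,Y}$ and the boundary components, are smooth over $A$. The fibre over a $k$-point of $A$ is then a log resolution of $(X,\cD)$ that is an isomorphism over $U$. This proves Szab\'o's lemma using only the statement of Hironaka's principalization theorem for projective space. In positive characteristic the fibres over $k$-points may all be singular, which is why we keep the generic fibre.

(2) It is essential that the coordinates in Definitions \ref{def:snc} exist Zariski-locally. The analogue of Theorem \ref{thm:main} for normal crossings is false: the pinch point cannot be removed by a proper birational morphism that preserves its normal crossings points \cite{Kolog}. In our proof the hypothesis enters through the ideals $\fd_S$, which distinguish the branches globally.
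\end{remarks}

\end{document}
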